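\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hC}{\widehat{\cC}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lact}{\triangleright}
\newcommand{\ract}{\triangleleft}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\iHom}{\underline{\operatorname{Hom}}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\CMod}{\cC\text{-}\mathbf{Mod}}
\newcommand{\CBimod}{\cC\text{-}\mathbf{Bimod}}
\newcommand{\vect}{\mathbf{vect}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfP}{\mathbf{P}}

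\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\newtheorem{introproposition}[introtheorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Fully dualizable module categories over arbitrary tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cC$ be a braided tensor category over a field $\Bbbk$. Gainutdinov and Laugwitz characterized the fully dualizable $\cC$-module categories, assuming that both $\cC$ and the module categories are finite. We remove both assumptions. We prove that a locally presentable $\cC$-module category is fully dualizable if and only if it is the category of modules over an algebra of finite length whose two braided enveloping algebras are exact. In particular, it is automatically abelian and compactly generated. One dual, together with one adjoint of its coevaluation, already forces this finiteness, and $\cC$ need not have any projective objects.

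We also characterize the fully dualizable presentable bimodule categories over any tensor category, with no braiding. Consequently, Picard groups and Morita equivalence are unchanged on passing to presentable categories. Finally, we construct an infinite braided tensor category in characteristic zero with a fully exact module category that is not fully dualizable.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By the cobordism hypothesis \cite{Lu1}, fully extended topological field theories and their defects are governed by dualizability. Which objects are fully dualizable depends on the ambient higher category. For theories built from a braided tensor category $\cC$, the usual ambient consists of all locally presentable module categories \cite{BBJ,BJS}. Moreover, $\cC$ is often infinite, as happens for representations of algebraic groups and quantum groups. In this paper we determine the fully dualizable objects in this generality.

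\subsection{Finite module categories}
Suppose for the moment that $\cC$ is finite. Gainutdinov and Laugwitz \cite{GL} call a finite $\cC$-module category $\cM$ \emph{fully exact} if $(-)\boxtimes_\cC\cM$ preserves the exact module categories of \cite{EO}, and \emph{perfect} if both $\cM$ and its dual are fully exact. They prove that $\cM$ is fully exact if and only if the centralizer functor $\cC\to\Fun_\cC(\cM,\cM)$ preserves projective objects \cite[Thm.\,5.5]{GL}. They deduce that the perfect module categories are the fully dualizable objects among the \emph{finite} ones \cite[Thm.\,6.25]{GL}. Fully exact algebras have since been used in the theory of finite tensor $2$-categories \cite{DSZ}.

Finiteness of $\cM$ is a hypothesis in these results. For $\cC=\vect$ it is known to be a conclusion. Following work of Tillmann \cite{Ti} and of \cite[App.\,A]{BDSV}, Stefanich \cite{St} proved that every fully dualizable cocomplete $\Bbbk$-linear category, and even every smooth one, consists of the modules over a separable algebra. His argument goes through the structure theory of categories in which all short exact sequences split, and extends to semisimple symmetric base categories. We are not aware of a corresponding result over non-semisimple tensor categories.

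\subsection{Fully dualizable presentable module categories}
Now let $\cC$ be any multitensor category over any field, and let $\hC$ be its ind-completion. We write $\CMod$ and $\CBimod$ for the $2$-categories of locally presentable module and bimodule categories, with cocontinuous functors as $1$-morphisms. The second is monoidal, and so is the first if $\cC$ is braided. An object is \emph{right smooth} if it has a right dual whose coevaluation has a right adjoint. \emph{Left smooth} objects are defined using the left dual.

For an algebra $A$, let $\Mod_A$ be the category of right $A$-modules in $\hC$. An algebra $A$ in $\cC$ is \emph{exact} if $\otimes_A$ is exact. If $\cC$ has a braiding $\psi$, then $A^\psi$ is the braided opposite algebra.

\begin{introtheorem}[See Thm.\,\ref{thm:main} and Cor.\,\ref{cor:braided}]\label{intro:A}
Let $\cC$ be a braided multitensor category. The following are equivalent for a locally presentable $\cC$-module category $\cM$:
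\begin{enumerate}[(i)]
\item $\cM$ is fully dualizable in $\CMod$.
\item $\cM$ is left and right smooth.
\item $\cM\simeq\Mod_A$ for an algebra $A$ in $\cC$, and both centralizer functors have exact right adjoints.
\item $\cM\simeq\Mod_A$ for an algebra $A$ in $\cC$ such that $A^\psi\otimes A$ and $A\otimes A^\psi$ are exact.
\end{enumerate}
\end{introtheorem}

This contains \cite[Thm.\,6.25]{GL}, and it is stronger already for finite $\cC$. In that case it says that every fully dualizable presentable module category is the ind-completion of a perfect finite one. The braiding can be removed as well.

\begin{introtheorem}[See Thm.\,\ref{thm:main}]\label{intro:B}
Let $\cC$ be a multitensor category. The following are equivalent for a locally presentable $\cC$-bimodule category $\cM$:
\begin{enumerate}[(i)]
\item $\cM$ is fully dualizable in $\CBimod$.
\item $\cM$ is left and right smooth.
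\item Both as a left and as a right module category, $\cM$ consists of the modules over an exact algebra in $\cC$, and both centralizer functors have exact right adjoints.
\end{enumerate}
\end{introtheorem}

It follows that invertible presentable module categories come from Azumaya algebras of finite length. Likewise, a tensor category which is Morita equivalent to a finite one through a presentable bimodule is itself finite, see Cor.\,\ref{cor:invertible}.

The proofs in \cite{GL} start from an algebra of finite length realizing $\cM$, and they test exactness on projective objects. Neither tool is available here. The category $\cM$ is not assumed to be abelian or to have compact objects, and $\cC$ may have no non-zero projective object. We use instead that the identity of a smooth $\cM$ is a quotient of a functor factoring through $\hC$, and that this quotient splits after pullback along an epimorphism $X\to\one$. From this we obtain, in turn, exactness of module functors, objects of finite length, and the algebra $A$. For stable $\infty$-categories the situation is different, since smoothness does not imply compact generation there \cite{Fr}.

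\subsection{Relation to separable algebras}
In the braided case, one half of Theorem~\ref{intro:A}(ii) suffices for finiteness. We call an algebra $A$ in $\hC$ \emph{locally separable} if, for some epimorphism $X\to\one$ in $\cC$, the induced bimodule map $X\lact A\to A$ lifts along the multiplication $A\otimes A\to A$. The next result extends \cite[Thm.\,5.5 and Prop.\,5.15]{GL}.

\begin{introtheorem}[See Thm.\,\ref{thm:one-sided}]\label{intro:C}
Let $\cC$ be a braided multitensor category. Every right smooth object of $\CMod$ is of the form $\Mod_A$. For an algebra $A$ in $\hC$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\Mod_A$ is right smooth.
\item $A$ is locally separable.
\item $A$ has finite length, and $B\otimes A$ is exact for every exact algebra $B$.
\item $A$ has finite length, and $A^\psi\otimes A$ is exact.
\end{enumerate}
\end{introtheorem}

Condition (iii) says that $A$ is fully exact. In positive characteristic this does not imply full dualizability \cite[Ex.\,6.11]{GL}, and \cite[Question\,6.19]{GL} asks whether it does in characteristic zero. In the generality of Theorem~\ref{intro:A}, both halves of (ii) are needed in every characteristic.

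\begin{introproposition}[See Prop.\,\ref{prop:example}]
Over any field of characteristic zero, there is a braided tensor category with enough projective objects and a fully exact algebra $A$ in it such that $\Mod_A$ is not fully dualizable.
\end{introproposition}

The example comes from an interpolation category of Knop \cite{Kn}. It is not finite, so it does not answer the question as posed in \cite{GL}.

\subsection{Summary of content}
Section~\ref{sec:prelim} collects background on presentable module categories and exact algebras. Section~\ref{sec:criterion} proves a criterion for a presentable module category to come from an exact algebra, and Section~\ref{sec:smooth} verifies it for smooth module categories. Fully dualizable and invertible objects are treated in Section~\ref{sec:dualizable}, and locally separable algebras in Section~\ref{sec:separable}. Section~\ref{sec:examples} contains examples.

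\subsection{Conventions}
The field $\Bbbk$ is arbitrary, and all categories and functors are $\Bbbk$-linear. A \emph{multitensor category} is an essentially small abelian rigid monoidal category with objects of finite length and finite-dimensional morphism spaces. It is a \emph{tensor category} if $\one$ is simple. Throughout, $\cC$ is a multitensor category. Its ind-completion $\hC$ is a Grothendieck category with exact tensor product, and $\cC\subseteq\hC$ is the subcategory of objects of finite length. Every object of $\hC$ is the directed union of its subobjects in $\cC$.

Our conventions on duals are those of \cite{GL}. The coevaluations of the left and right duals are $\one\to X\otimes X^*$ and $\one\to{}^*X\otimes X$, and likewise in monoidal $2$-categories. An object of a monoidal $2$-category is \emph{fully dualizable} if it lies in a monoidal $2$-subcategory in which all objects have both duals and all $1$-morphisms have both adjoints \cite[Def.\,6.24]{GL}.

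An object $M$ is \emph{compact} if $\Hom(M,-)$ preserves filtered colimits. An epimorphism is \emph{extremal} if every monomorphism through which it factors is invertible. The \emph{mirror image} of a statement is obtained by reversing the tensor product of $\cC$.

\section{Presentable module categories and exact algebras}\label{sec:prelim}

This section fixes notation and recalls the facts on duals and exact algebras that we need. None of it is new.

\subsection{Relative tensor products and duals}
By a \emph{$\cC$-module} we mean a locally presentable category with a left action $\lact$ of $\hC$ that is cocontinuous in each variable. Right modules and bimodules are defined similarly. Module functors are always cocontinuous. The categories of left and right module functors are denoted by $\Fun_\cC(\cM,\cN)$ and $\Fun(\cM,\cN)_\cC$. Colimits in them are computed pointwise. For $M\in\cM$, the right adjoint of $(-)\lact M\colon\hC\to\cM$ is denoted by $\iHom(M,-)$.

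For an algebra $A$ in $\hC$, the category $\Mod_A$ is a $\cC$-module, and the category ${}_A\Mod$ of left $A$-modules is a right $\cC$-module. If $A\in\cC$, then an $A$-module is compact if and only if it has finite length, if and only if its underlying object lies in $\cC$.

We use the following standard facts, see \cite{BBJ,BJS}, \cite[Sec.\,2]{DSS} and \cite[Sec.\,4.8.4]{Lu2}.
\begin{enumerate}[label=(P\arabic*)]
\item The relative tensor product $\boxtimes_\cC$ makes $\CBimod$ a monoidal $2$-category with unit $\hC$. The category $\cM\boxtimes_\cC\cN$ is generated under colimits by the objects $M\boxtimes N$. The $2$-functor $\cM\boxtimes_\cC(-)$ has right adjoint $\Fun_\cC(\cM,-)$.
\item A module or bimodule functor has a right (respectively, left) adjoint in its $2$-category if and only if the underlying functor has a cocontinuous right adjoint (respectively, a left adjoint). Indeed, the lax or oplax module structure of the adjoint is invertible by rigidity of $\cC$.
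\item For an algebra $A$ in $\hC$ and a $\cC$-module $\cN$, both $\Fun_\cC(\Mod_A,\cN)$ and ${}_A\Mod\boxtimes_\cC\cN$ are canonically equivalent to the category of left $A$-modules in $\cN$. In particular, the module functors $\Mod_A\to\Mod_B$ are the functors $(-)\otimes_AV$, for $A$-$B$-bimodules $V$ in $\hC$.
\end{enumerate}

For $F\in\Fun_\cC(\cM,\hC)$ and $P\in\cM$, we call
\[
T_{F,P}:=F(-)\lact P\in\Fun_\cC(\cM,\cM)
\]
a \emph{rank one functor}. A bimodule $\cM$ has two \emph{centralizer functors}, written $A^r_\cM$ and $A^l_\cM$ in \cite{GL}:
\[
\rho_\cM\colon\hC\to\Fun_\cC(\cM,\cM),\ \ X\mapsto(-)\ract X,\qquad
\lambda_\cM\colon\hC\to\Fun(\cM,\cM)_\cC,\ \ X\mapsto X\lact(-).
\]

\begin{lemma}\label{lem:duals}
Let $\cM$ be a $\cC$-bimodule.
\begin{enumerate}[(i)]
\item If $\cM$ has a right dual, then ${}^*\cM\simeq\Fun_\cC(\cM,\hC)$, with evaluation $M\boxtimes F\mapsto F(M)$. Moreover, $F\boxtimes P\mapsto T_{F,P}$ is an equivalence ${}^*\cM\boxtimes_\cC\cM\simeq\Fun_\cC(\cM,\cM)$ which identifies the coevaluation with $\rho_\cM$.
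\item If $\cM\simeq\Mod_A$ as a left module, then $\cM$ has a right dual. If moreover $A\in\cC$, then the right adjoint of $\rho_\cM$ is cocontinuous if and only if it is exact.
\end{enumerate}
\end{lemma}
\begin{proof}
By (P1), the usual description of duals in a closed monoidal category applies. It gives (i), and it shows that $\cM$ has a right dual if the canonical functor $\Fun_\cC(\cM,\hC)\boxtimes_\cC\cN\to\Fun_\cC(\cM,\cN)$ is an equivalence for all $\cN$. This holds for $\Mod_A$ by (P3).

Let $A,X\in\cC$. The functor $(-)\ract X$ has the cocontinuous right adjoint $(-)\ract X^*$, so it preserves compact objects. Hence the bimodule $A\ract X$ corresponding to $\rho_\cM(X)$ has finite length and is compact. Therefore the right adjoint of $\rho_\cM$ preserves filtered colimits, which proves (ii).
\end{proof}

\subsection{The braided case}
Suppose that $\cC$ has a braiding $\psi$. Every $\cC$-module $\cM$ becomes a bimodule with $M\ract X=X\lact M$, where the module structure of the functor $\rho_\cM(X)=X\lact(-)$ is given by $\psi_{X,-}$. In this way $\CMod$ is a monoidal $2$-category with a monoidal $2$-functor to $\CBimod$. Notions defined for bimodules are applied to modules through this $2$-functor. Left and right module endofunctors of $\cM$ are the same, and $\lambda_\cM$ is the functor $\rho_\cM$ formed over the category $\cC^\rev$ with the reverse braiding \cite[App.\,B.4]{GL}.

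The category $\Fun_\cC(\cN,\cM)$ is a $\cC$-module with $X\lact G=\rho_\cM(X)\circ G\cong G\circ\rho_\cN(X)$. The algebra $A^\psi$ has product $m_A\psi_{A,A}$, and the product of $A\otimes B$ is defined using $\psi_{B,A}$. The $\cC$-module $\Mod_A$ has the duals $\Mod_{A^{\psi^{\pm1}}}$ in $\CMod$, and there are equivalences of $\cC$-modules
\begin{equation}\label{eq:algebras}
\Mod_A\boxtimes_\cC\Mod_B\simeq\Mod_{A\otimes B},\qquad
\Fun_\cC(\Mod_A,\Mod_B)\simeq\Mod_{A^\psi\otimes B}.
\end{equation}
These facts follow from (P3) by using the braiding to exchange left and right actions, as in \cite[Secs.\,3 and 6.1]{GL}. The functor $\rho_{\Mod_A}(X)$ corresponds to the $A$-bimodule $X\lact A$. This is the free right module $X\otimes A$ with left action $(X\otimes m_A)((\psi_{X,A})^{-1}\otimes A)$.

\subsection{Exact algebras}

\begin{definition}
An algebra $A$ in $\cC$ is \emph{exact} if $\otimes_A\colon\Mod_A\times{}_A\Mod\to\hC$ is exact in each variable.
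\end{definition}

It suffices to check this on modules of finite length. For finite $\cC$ it is the usual notion, by the next lemma and \cite[Props.\,7.6.9 and 7.9.7]{EGNO}. See \cite{CS} for a study of such flatness conditions in general tensor categories.

\begin{lemma}\label{lem:exact}
The following are equivalent for an algebra $A$ in $\cC$:
\begin{enumerate}[(i)]
\item $A$ is exact.
\item Every module functor $\Mod_A\to\hC$ is exact.
\item The functor $\iHom(V,-)\colon\Mod_A\to\hC$ is cocontinuous for every $V$ of finite length.
\end{enumerate}
If $\cC$ is braided, then $A$ is exact if and only if $A^\psi$ is exact.
\end{lemma}
\begin{proof}
By (P3), condition (ii) says that $\otimes_A$ is exact in the first variable. The functor in (iii) preserves filtered colimits, and it sends $V'$ of finite length to $(V\otimes_A{}^*V')^*$. So (iii) says that $\otimes_A$ is exact in the second variable.

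Assume (ii). Let $\xi$ be a short exact sequence of left modules, let $V$ be a right module, and let $K$ be the kernel of the action $V\otimes A\to V$. Then $0\to K\otimes_A\xi\to V\otimes\xi\to V\otimes_A\xi\to0$ is an exact sequence of complexes whose middle term is acyclic. Hence the homology of $V\otimes_A\xi$ at its first term is the homology of $K\otimes_A\xi$ at its second term, which vanishes by right exactness. Thus (ii) implies (iii), and the converse is the mirror image. The last claim holds because the braiding induces isomorphisms $W\otimes_{A^\psi}V\cong V\otimes_AW$.
\end{proof}

\begin{lemma}\label{lem:adjoints}
Let $A$ and $B$ be exact algebras. A module functor $\Mod_A\to\Mod_B$ that preserves objects of finite length has left and right adjoints in $\CMod$, and these again preserve objects of finite length.
\end{lemma}
\begin{proof}
The functor is $(-)\otimes_AV$ for a bimodule $V$ in $\cC$. Its right adjoint $\iHom(V,-)$ is cocontinuous by Lem.\,\ref{lem:exact}, and $\iHom(V,V')\subseteq V'\otimes V^*$. So $V$ has a right adjoint in the bicategory of exact algebras and bimodules in $\cC$. The mirror image of this statement provides a left adjoint in the same bicategory.
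\end{proof}

\section{A finiteness criterion}\label{sec:criterion}

In this section we recognize the categories $\Mod_A$, with $A$ exact, among all presentable $\cC$-modules. No braiding is used.

\begin{theorem}\label{thm:criterion}
A $\cC$-module $\cM$ is equivalent to $\Mod_A$ for an exact algebra $A$ in $\cC$ if and only if the following conditions hold.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item The identity functor is compact in $\Fun_\cC(\cM,\cM)$.
\item There are $F\in\Fun_\cC(\cM,\hC)$, objects $P,Q\in\cM$, and module transformations
\[
\pi\colon T_{F,P}\to\id_\cM,\qquad\iota\colon\id_\cM\to T_{F,Q},
\]
such that every $\pi_N$ is an extremal epimorphism and every $\iota_N$ is a monomorphism.
\item Every module functor $\cM\to\hC$ preserves kernels.
\end{enumerate}
\end{theorem}

The conditions are necessary. For $\Mod_A$, the identity corresponds to the bimodule $A$, which has finite length. In (F2) we take the forgetful functor, with the counit of induction and the unit of coinduction. Condition (F3) is Lem.\,\ref{lem:exact}. For the rest of this section we assume (F1)--(F3).

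\begin{lemma}\label{lem:abelian}
The category $\cM$ is a Grothendieck category, $F$ is exact and faithful, and the action of $\hC$ on $\cM$ is exact in each variable.
\end{lemma}
\begin{proof}
For $u\colon N\to N'$ we have $u\pi_N=\pi_{N'}(F(u)\lact P)$. Since $\pi_N$ is an epimorphism, $F$ is faithful. If $F(u)$ is invertible, then $u$ is a monomorphism through which $\pi_{N'}$ factors, so $u$ is invertible. Thus $F$ reflects isomorphisms. It preserves colimits, and it preserves kernels by (F3).

It follows that the canonical map from the coimage to the image of a morphism of $\cM$ is invertible, and that filtered colimits commute with kernels, because both statements hold in $\hC$. So the presentable category $\cM$ is a Grothendieck category. The last claim follows from $F(V\lact N)\cong V\otimes F(N)$.
\end{proof}

We say that a subobject $V\subseteq F(N)$ \emph{bounds} $N$ if $\iota_N$ factors through $V\lact Q\subseteq F(N)\lact Q$. Since $(-)\lact Q$ preserves pullbacks, the intersection of two such subobjects again bounds $N$. For the same reason, naturality of $\iota$ gives, for $u\colon N\to N'$ and $V'\subseteq F(N')$,
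\begin{equation}\label{eq:bounds}
\iota_{N'}u\text{ factors through }V'\lact Q\quad\Longleftrightarrow\quad F(u)^{-1}(V')\text{ bounds }N.
\end{equation}
The case $V'=0$ shows that
\begin{equation}\label{eq:detect}
\text{if $V$ bounds $N$ and $F(u)$ vanishes on $V$, then $u=0$.}
\end{equation}
We call $N$ \emph{bounded} if some subobject of $F(N)$ of finite length bounds it.

\begin{lemma}\label{lem:locally-finite}
Every object of $\cM$ is a directed union of bounded subobjects, and an object is bounded if and only if it has finite length.
\end{lemma}
\begin{proof}
Let $N\in\cM$. For $U\subseteq F(N)$ of finite length, let $N_U\subseteq N$ be the image of $U\lact P$ under $\pi_N$. As $\pi_N$ is an epimorphism, $N$ is the directed union of the $N_U$. Naturality of $\pi$ with respect to $\iota_N\colon N\to F(N)\lact Q$, together with the fact that $\pi$ is a module transformation, gives
\[
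\iota_N\pi_N=\Big(F(N)\lact P\xrightarrow{\,F(\iota_N)\lact P\,}\big(F(N)\otimes F(Q)\big)\lact P\xrightarrow{\,F(N)\lact\pi_Q\,}F(N)\lact Q\Big).
\]
Since $U$ is compact, $F(\iota_N)$ maps it into $V\otimes F(Q)$ for some $V\subseteq F(N)$ of finite length. Hence $\iota_N$ maps $N_U$ into $V\lact Q$. By \eqref{eq:bounds}, $V\cap F(N_U)$ bounds $N_U$. This proves the first claim. If $N$ has finite length, then $N=N_U$ for some $U$, so $N$ is bounded.

Conversely, let $V\in\cC$ bound $N$, and let $N''\subseteq N'\subseteq N$. By \eqref{eq:bounds}, $V\cap F(N')$ bounds $N'$. If $V\cap F(N')=V\cap F(N'')$, then the projection $N'\to N'/N''$ is zero by \eqref{eq:detect}. So a strictly increasing chain of subobjects of $N$ gives a strictly increasing chain in $V$. The length of $N$ is therefore at most that of $V$.
\end{proof}

Let $\cM_0\subseteq\cM$ be the subcategory of objects of finite length. By Lem.\,\ref{lem:locally-finite}, $\cM$ is a locally finite Grothendieck category. Hence $\cM_0$ is the subcategory of compact objects, and $\cM$ is its ind-completion \cite[Ch.\,II, \S4]{Ga}. The subcategory $\cM_0$ is stable under $\cC$, because each $X\in\cC$ acts by a functor with a cocontinuous right adjoint.

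\begin{lemma}\label{lem:finite-hom}
For $N,N'\in\cM_0$, the object $\iHom(N,N')$ lies in $\cC$.
\end{lemma}
\begin{proof}
Let $V\in\cC$ be of minimal length among the subobjects bounding $N$. It is contained in every subobject bounding $N$. Let $V'\in\cC$ bound $N'$. For $Y\in\cC$ we have $\iota_{Y\lact N'}=Y\lact\iota_{N'}$, so $Y\otimes V'$ bounds $Y\lact N'$. Given $u\colon N\to Y\lact N'$, it follows from \eqref{eq:bounds} that $F(u)$ maps $V$ into $Y\otimes V'$. Restricting $F(u)$ to $V$ therefore defines a map
\[
\Hom(Y^*,\iHom(N,N'))\cong\Hom(N,Y\lact N')\longrightarrow\Hom(V,Y\otimes V')\cong\Hom(Y^*,V'\otimes V^*).
\]
It is natural in $Y\in\cC$, and it is injective by \eqref{eq:detect}. So $\iHom(N,N')$ is a subobject of $V'\otimes V^*$.
\end{proof}

\begin{proof}[Proof of Thm.\,\ref{thm:criterion}]
The functor $T_{F,Q}$ is the filtered colimit of the $T_{F,Q'}$, where $Q'\subseteq Q$ has finite length. By (F1), $\iota$ factors through one of them. Fix this $Q'$, so that every $N$ embeds into $F(N)\lact Q'$.

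By Lem.\,\ref{lem:finite-hom}, $G(N):={}^*\iHom(N,Q')$ defines a functor $\cM_0\to\cC$. It satisfies
\[
\Hom(G(N),Y)\cong\Hom(N,Y\lact Q')\qquad(N\in\cM_0,\ Y\in\cC).
\]
Its ind-extension $G\colon\cM\to\hC$ is thus left adjoint to $(-)\lact Q'$. This is an adjunction in $\CMod$ by (P2), so $G$ is exact by (F3). If $N\neq0$, then $\Hom(G(N),F(N))\cong\Hom(N,F(N)\lact Q')$ is non-zero. Hence $G$ is faithful, and it is comonadic by Beck's theorem.

The comonad is a module endofunctor of $\hC$. It is therefore $(-)\otimes D$ for the coalgebra $D=G(Q')$, which lies in $\cC$. So $\cM$ is equivalent, as a $\cC$-module, to the category of right $D$-comodules in $\hC$. This is $\Mod_A$ for the dual algebra $A={}^*D$, and $A$ is exact by (F3) and Lem.\,\ref{lem:exact}.
\end{proof}

\section{Smooth module categories}\label{sec:smooth}

We now verify the conditions of Thm.\,\ref{thm:criterion} for smooth module and bimodule categories. Conditions (F1) and (F2) are treated in Section~\ref{sec:covers}, and (F3) in Section~\ref{sec:kernels}.

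\subsection{Covering the identity by a rank one functor}\label{sec:covers}

\begin{definition}
A $\cC$-bimodule $\cM$ is \emph{right smooth} if it has a right dual and the right adjoint of $\rho_\cM$ is cocontinuous. It is \emph{left smooth} if it has a left dual and the right adjoint of $\lambda_\cM$ is cocontinuous. It is \emph{smooth} if it is both.
\end{definition}

By Lem.\,\ref{lem:duals} and (P2), this says that the respective coevaluation has a right adjoint in $\CBimod$. For semisimple $\cC$, the identity of a right smooth $\cM$ is a retract of a rank one functor. This familiar observation underlies the classifications in \cite{Ti,BDSV,St}. The next lemma replaces it for general $\cC$.

\begin{lemma}\label{lem:cover}
Let $\cM$ be a right smooth bimodule.
\begin{enumerate}[(i)]
\item There is a module transformation $\pi\colon T_{F,P}\to\id_\cM$ with the following property. For every epimorphism $t\colon\widetilde P\to P$, there are an epimorphism $\epsilon\colon X\to\one$ in $\cC$ and a module transformation $\sigma$ such that
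\[
(-)\ract\epsilon=\Big((-)\ract X\xrightarrow{\ \sigma\ }T_{F,\widetilde P}\xrightarrow{\ T_{F,t}\ }T_{F,P}\xrightarrow{\ \pi\ }\id_\cM\Big).
\]
\item The left module $\cM$ satisfies \textup{(F1)}, and it satisfies \textup{(F2)} with this $\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R$ be the right adjoint of $\rho_\cM$. For $G\in\Fun_\cC(\cM,\cM)$, consider the images of the maps $R(T)\to R(G)$ induced by all transformations $T\to G$ with $T$ of rank one. They form a directed family, because $T_{F_1,P_1}\oplus T_{F_2,P_2}$ is a direct summand of $T_{F_1\oplus F_2,P_1\oplus P_2}$. The class of $G$ for which their union is $R(G)$ contains the rank one functors. It is closed under colimits, as $R$ is cocontinuous. By Lem.\,\ref{lem:duals}(i) and (P1), it contains $\id_\cM$.

Hence the image of the unit $\one\to R(\id_\cM)$, which has finite length, lies in the image of $R(\pi)$ for some $\pi\colon T_{F,P}\to\id_\cM$. The functor $R(T_{F,-})$ is cocontinuous, so it preserves epimorphisms. Thus $R(\pi T_{F,t})$ has the same image as $R(\pi)$. Pulling it back along the unit gives an epimorphism $X'\to\one$ in $\hC$. Choose $X\subseteq X'$ of finite length that still maps onto $\one$, and let $\sigma$ be adjoint to $X\to R(T_{F,\widetilde P})$. This proves (i).

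Condition (F1) holds because $\Hom(\id_\cM,-)\cong\Hom(\one,R(-))$. For (F2), apply (i) with $t=\id_P$, so that $\pi_N\sigma_N=N\ract\epsilon$. This map is the cokernel of $N\ract\ker\epsilon\to N\ract X$. It is therefore an extremal epimorphism, and so is $\pi_N$. Put $Q=P\ract X^*$, and let
\[
\iota_N\colon N\to(F(N)\lact P)\ract X^*\cong F(N)\lact Q
\]
be adjoint to $\sigma_N$. These maps form a module transformation. If $u\colon N'\to N$ satisfies $\iota_Nu=0$, then $\sigma_N(u\ract X)=0$. Hence $u(N'\ract\epsilon)=\pi_N\sigma_N(u\ract X)=0$, and $u=0$.
\end{proof}

\subsection{Exactness of module functors}\label{sec:kernels}
Below, a \emph{complex} means a complex of the shape $0\to V'\to V\to V''$.

\begin{lemma}\label{lem:homology}
Let $\epsilon\colon X\to\one$ be an epimorphism in $\cC$, and let $\zeta$ be a complex in $\hC$. If the map $\epsilon\otimes\zeta\colon X\otimes\zeta\to\zeta$ factors through an exact complex, then $\zeta$ is exact.
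\end{lemma}
\begin{proof}
For either homology object $H$ of $\zeta$, the induced map is $\epsilon\otimes H\colon X\otimes H\to H$. It is both zero and an epimorphism, so $H=0$.
\end{proof}

\begin{theorem}\label{thm:finiteness}
Assume one of the following:
\begin{enumerate}[(a)]
\item $\cC$ is braided and $\cM$ is a right smooth $\cC$-module;
\item $\cM$ is a smooth $\cC$-bimodule.
\end{enumerate}
Then $\cM\simeq\Mod_A$ as a left $\cC$-module, for an exact algebra $A$ in $\cC$.
\end{theorem}
\begin{proof}
By Thm.\,\ref{thm:criterion} and Lem.\,\ref{lem:cover}, it remains to prove (F3). Let $G\in\Fun_\cC(\cM,\hC)$, and let $\xi=(0\to N'\to N\xrightarrow{u}N'')$ be a complex in $\cM$ with $N'=\ker u$. We must show that $G(\xi)$ is exact.

Take $F,P,\pi$ from Lem.\,\ref{lem:cover}, and consider the exact complex
\[
\eta=\big(0\to\ker F(u)\to F(N)\to F(N'')\big).
\]
There is a canonical map $F(\xi)\to\eta$. By naturality of $\pi$, the composite $\ker F(u)\lact P\to F(N)\lact P\to N$ factors through $\ker u$. As $N'\to N$ is a monomorphism, we obtain a factorization
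\begin{equation}\label{eq:factor}
\pi_\xi=\big(F(\xi)\lact P\to\eta\lact P\to\xi\big).
\end{equation}

\emph{Case} (a). Here $\xi\ract X=X\lact\xi$. By Lem.\,\ref{lem:cover}(i) with $t=\id_P$, and by \eqref{eq:factor}, the map $\epsilon\lact\xi$ factors through $\eta\lact P$. Hence $\epsilon\otimes G(\xi)$ factors through the exact complex $\eta\otimes G(P)$, and Lem.\,\ref{lem:homology} applies.

\emph{Case} (b). The mirror image of Lem.\,\ref{lem:cover} gives a right module functor $F'\colon\cM\to\hC$ and a transformation $P'\ract F'(-)\to\id_\cM$. We apply its part (i) to the epimorphism
\[
t=\pi_{P'}\colon\widetilde P:=F(P')\lact P\to P'.
\]
Let $\eta'$ be the exact complex defined like $\eta$, with $F'$ in place of $F$. Using the mirror image of \eqref{eq:factor}, we find an epimorphism $\epsilon\colon X\to\one$ and a factorization
\[
\epsilon\lact\xi=\big(X\lact\xi\to\widetilde P\ract\eta'\xrightarrow{\,t\ract\eta'\,}P'\ract\eta'\to\xi\big).
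\]
By Lem.\,\ref{lem:homology}, it now suffices to show that the transformation $G(t\ract-)$ factors through a left exact functor $\hC\to\hC$.

For $W\in\cC$ and $G'\in\Fun_\cC(\cM,\hC)$, put $G'_W=G'((-)\ract W)$. We have natural isomorphisms $\Hom(G',G_W)\cong\Hom(G'_{W^*},G)$, and $W\mapsto G'_{W^*}$ sends kernels to cokernels. So the functor $W\mapsto G_W$ from $\cC$ to $\Fun_\cC(\cM,\hC)$ preserves kernels. Let $\Phi$ be the right adjoint of the cocontinuous functor $\hC\to\Fun_\cC(\cM,\hC)$, $Z\mapsto F(-)\otimes Z$. Then
\[
L\colon\cC\to\hC,\qquad L(W)=F(P')\otimes\Phi(G_W),
\]
is left exact. By adjunction, the module transformation $G_W(\pi)\colon F(-)\otimes G_W(P)\to G_W$ factors through the counit $F(-)\otimes\Phi(G_W)\to G_W$, naturally in $W$. Evaluating at $P'$ gives
\[
G(t\ract W)=\big(G(\widetilde P\ract W)\cong F(P')\otimes G_W(P)\to L(W)\to G(P'\ract W)\big).
\]
Extend $L$ and this factorization to $W\in\hC$ by filtered colimits. The extension of $L$ is left exact, because filtered colimits in $\hC$ are exact and every morphism of $\hC$ is a filtered colimit of morphisms of $\cC$. This completes the proof.
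\end{proof}

\section{Fully dualizable module categories}\label{sec:dualizable}

We treat modules and bimodules together. In this section $\bfB$ denotes either $\CBimod$ or, when $\cC$ is braided, $\CMod$.

\subsection{Perfect module categories}

\begin{definition}\label{def:perfect}
An object $\cM$ of $\bfB$ is \emph{perfect} if
\begin{enumerate}[(i)]
\item there are exact algebras $A,B$ in $\cC$ such that $\cM\simeq\Mod_A$ as a left module and $\cM\simeq{}_B\Mod$ as a right module, and
\item the right adjoints of $\rho_\cM$ and $\lambda_\cM$ are exact.
\end{enumerate}
\end{definition}

For finite $\cC$, condition (ii) means that both centralizer functors preserve projective objects. The perfect objects of $\CMod$ are then the ind-completions of the perfect module categories of \cite{GL}, by \cite[Cor.\,6.21]{GL}. For bimodules, compare \cite[Sec.\,1.6(4)]{GL}.

\begin{lemma}\label{lem:proper}
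If $\cM$ satisfies Def.\,\ref{def:perfect}(i), then $\ev\colon\cM\boxtimes_\cC{}^*\cM\to\hC$ has a right adjoint in $\bfB$.
\end{lemma}
\begin{proof}
Let $M\in\cM$ correspond to the regular module in ${}_B\Mod$. It is compact, so it has finite length as an object of $\Mod_A$. By (P3), $\cM\boxtimes_\cC{}^*\cM$ is the category of left $B$-modules in ${}^*\cM$, with free module functor $M\boxtimes(-)$. The forgetful functor $U$ is cocontinuous and reflects isomorphisms.

Under ${}^*\cM\simeq{}_A\Mod$, the composite $\ev(M\boxtimes-)$ is $M\otimes_A(-)$. By the mirror image of Lem.\,\ref{lem:adjoints}, its right adjoint is cocontinuous. This right adjoint is $U\circ\ev^R$, where $\ev^R$ is the right adjoint functor of $\ev$. Hence $\ev^R$ is cocontinuous.
\end{proof}

\begin{theorem}\label{thm:main}
The following are equivalent for an object $\cM$ of $\bfB$:
\begin{enumerate}[(i)]
\item $\cM$ is fully dualizable.
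\item $\cM$ is smooth.
\item $\cM$ is perfect.
\end{enumerate}
\end{theorem}
\begin{proof}
By definition, (i) implies (ii). Thm.\,\ref{thm:finiteness}(b) and its mirror image show that (ii) implies (iii). Lem.\,\ref{lem:duals}(ii) and its mirror image give the converse.

To prove that (iii) implies (i), let $\bfP\subseteq\bfB$ consist of the perfect objects, the $1$-morphisms between them that have a right adjoint in $\bfB$, and all $2$-morphisms between these. A functor with a cocontinuous right adjoint preserves compact objects. So, by Lem.\,\ref{lem:adjoints} and (P2), a $1$-morphism between perfect objects lies in $\bfP$ if and only if it preserves objects of finite length, and it then has both adjoints in $\bfP$.

The unit $\hC$ is perfect. For perfect $\cM$ and $\cN$, the right coevaluation of $\cM\boxtimes_\cC\cN$ is
\[
({}^*\cN\boxtimes_\cC\coev_\cM\boxtimes_\cC\cN)\circ\coev_\cN.
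\]
Composition and $\boxtimes_\cC$ preserve adjunctions, so this has a right adjoint. The same holds for the left coevaluation. Thus $\cM\boxtimes_\cC\cN$ is smooth, hence perfect, and $\bfP$ is a monoidal $2$-subcategory.

It remains to find duals in $\bfP$. Let $\cM$ be perfect. It has both duals in $\bfB$. By Lem.\,\ref{lem:proper} and right smoothness, its right evaluation and coevaluation have right adjoints
\[
\ev^R\colon\hC\to\cM\boxtimes_\cC{}^*\cM,\qquad\coev^R\colon{}^*\cM\boxtimes_\cC\cM\to\hC.
\]
Taking right adjoints in the two snake isomorphisms shows that these exhibit ${}^*\cM$ as a left dual of $\cM$. Hence ${}^*\cM\simeq\cM^*$. Now ${}^*\cM$ is left smooth, since its left coevaluation is the right coevaluation of $\cM$. In the same way, $\cM^*$ is right smooth. So ${}^*\cM$ is perfect. The $1$-morphisms $\ev$, $\coev$ and their right adjoints lie in $\bfP$, and they make ${}^*\cM$ a right and a left dual of $\cM$ in $\bfP$.
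\end{proof}

\subsection{Invertible module categories}
An algebra $A$ in a braided $\cC$ is \emph{Azumaya} if both centralizer functors of $\Mod_A$ are equivalences, cf.\ \cite{VOZ}.

\begin{corollary}\label{cor:invertible}
Let $\cC$ and $\cD$ be multitensor categories.
\begin{enumerate}[(i)]
\item If $\cC$ is braided, every invertible object of $\CMod$ is equivalent to $\Mod_A$ for an Azumaya algebra $A$ in $\cC$.
\item If $\cM$ is an invertible presentable $\cC$-$\cD$-bimodule, then $\cM\simeq\Mod_A$ for an exact algebra $A$ in $\cC$, and $\cD$ is monoidally equivalent to the category of $A$-bimodules in $\cC$. In particular, $\cD$ is finite if $\cC$ is.
\end{enumerate}
\end{corollary}
\begin{proof}
The coevaluations of an invertible object are equivalences, so invertible objects are smooth. Thus (i) follows from Thm.\,\ref{thm:main}. In (ii), the sum $\cM\oplus\cM^{-1}$ is an invertible bimodule over the multitensor category $\cC\times\cD$. By Thm.\,\ref{thm:main}, $\cM\simeq\Mod_A$ with $A$ exact. The right action identifies $\widehat\cD$ with the monoidal category of $A$-bimodules in $\hC$, and we pass to compact objects.
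\end{proof}

\section{Locally separable algebras}\label{sec:separable}

In this section $\cC$ is braided. We describe right smooth and fully dualizable modules in terms of algebras.

\begin{definition}
An algebra $A$ in $\hC$ is \emph{locally separable} if there are an epimorphism $\epsilon\colon X\to\one$ in $\cC$ and an $A$-bimodule map $\sigma\colon X\lact A\to A\otimes A$ such that $m_A\sigma=\epsilon\otimes A$.
\end{definition}

If $\cC$ is semisimple, we can take $X=\one$ and recover separability. If $\cC$ is finite, we can take for $X$ the projective cover of $\one$. The next theorem then shows that the notion agrees with the projective separability of \cite[Prop.\,5.15]{GL}.

\begin{theorem}\label{thm:one-sided}
Every right smooth $\cC$-module is of the form $\Mod_A$. For an algebra $A$ in $\hC$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\Mod_A$ is right smooth.
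\item $A$ is locally separable.
\item $A\in\cC$, and $B\otimes A$ is exact for every exact algebra $B$.
\item $A\in\cC$, and $A^\psi\otimes A$ is exact.
\end{enumerate}
\end{theorem}
\begin{proof}
The first claim is Thm.\,\ref{thm:finiteness}(a). Put $\cM=\Mod_A$, and let $R$ be the right adjoint of $\rho_\cM$.

Assume (i). Then $R(m_A)\colon R(A\otimes A)\to R(A)$ is an epimorphism. Pull it back along the unit $\one\to R(A)$, and choose a subobject $X$ of finite length of the pullback that maps onto $\one$. The map $X\to R(A\otimes A)$ is adjoint to the required $\sigma$, so (ii) holds.

Assume (ii). To see that $A\in\cC$, we adapt the argument of Villamayor and Zelinsky \cite{VZ} for separable algebras. Let $e\colon X\to A\otimes A$ be the composite of $\sigma$ with the map $X\to X\otimes A$ given by the unit of $A$. It lands in $V\otimes W$ for subobjects $V,W\subseteq A$ of finite length. The bimodule $X\lact A$ is generated by $X$ both as a right and as a left module. So the image of $\sigma$ lies in
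\[
(V\otimes A)\cap(A\otimes W)=V\otimes W.
\]
Since $m_A\sigma$ is an epimorphism, $A$ has finite length.

Now let $B$ be exact, and put $\cN=\Mod_{B^{\psi^{-1}}}$. By \eqref{eq:algebras}, composing with the forgetful functor $\cM\to\hC$ and with the free module functor $\hC\to\cM$ gives module functors
\[
U\colon\Mod_{B\otimes A}\simeq\Fun_\cC(\cN,\cM)\to\Fun_\cC(\cN,\hC)\simeq\Mod_B,\qquad I\colon\Mod_B\to\Mod_{B\otimes A}.
\]
The functor $U$ forgets the $A$-action, so it is exact. View $\sigma$ and $m_A$ as transformations between module endofunctors of $\cM$. Precomposing them with $H\in\Fun_\cC(\cN,\cM)$ gives a factorization
\[
\epsilon\lact H=\big(X\lact H\to IU(H)\to H\big),
\]
natural in $H$. Let $G\colon\Mod_{B\otimes A}\to\hC$ be a module functor. Then $GI$ is exact because $B$ is exact. For an exact complex $\xi$ in $\Mod_{B\otimes A}$, the map $\epsilon\otimes G(\xi)$ therefore factors through the exact complex $GIU(\xi)$. By Lem.\,\ref{lem:homology}, $G$ is exact, and (iii) follows from Lem.\,\ref{lem:exact}.

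Assume (iii). Taking $B=\one$ shows that $A$ is exact. So $A^\psi$ is exact, and taking $B=A^\psi$ gives (iv).

Finally, assume (iv). Under \eqref{eq:algebras}, $R$ is the functor $\iHom(A,-)$ on $\Mod_{A^\psi\otimes A}$. It is cocontinuous by Lem.\,\ref{lem:exact}. As $\cM$ has a right dual, (i) holds.
\end{proof}

\begin{corollary}\label{cor:braided}
A $\cC$-module is fully dualizable if and only if it is equivalent to $\Mod_A$ for an algebra $A$ in $\cC$ satisfying the following equivalent conditions:
\begin{enumerate}[(i)]
\item Both centralizer functors of $\Mod_A$ have exact right adjoints.
\item $A$ is locally separable in $\cC$ and in $\cC^\rev$.
\item The algebras $A^\psi\otimes A$ and $A\otimes A^\psi$ are exact.
\end{enumerate}
\end{corollary}
\begin{proof}
By Thm.\,\ref{thm:main}, it suffices to show that each condition is equivalent to smoothness of $\Mod_A$. For (i) this is Lem.\,\ref{lem:duals}(ii), applied to $\cC$ and $\cC^\rev$. For (ii) and (iii), apply Thm.\,\ref{thm:one-sided} to $\cC$ and $\cC^\rev$. By \cite[Lems.\,3.9 and 3.10]{GL}, the algebra in Thm.\,\ref{thm:one-sided}(iv), formed in $\cC^\rev$, is isomorphic to $A\otimes A^{\psi^{-1}}$, and its braided opposite is $A\otimes A^\psi$. These two algebras are exact simultaneously by Lem.\,\ref{lem:exact}.
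\end{proof}

Exactness of an algebra is not preserved by tensor functors. Local separability behaves better, which makes the criterion easy to apply.

\begin{corollary}\label{cor:base-change}
Let $\omega\colon\cC\to\cD$ be an exact faithful braided monoidal functor between braided multitensor categories. An algebra $A$ in $\cC$ is locally separable if and only if $\omega(A)$ is.
\end{corollary}
\begin{proof}
Let $V$ be an $A$-bimodule in $\cC$ with actions $a^l$ and $a^r$. Bimodule maps $X\lact A\to V$ correspond to maps $e\colon X\to V$ with $(a^r-a^l\psi_{V,A})(e\otimes A)=0$. So $R(V)$ is the kernel of the map $V\to V\otimes A^*$ adjoint to $a^r-a^l\psi_{V,A}$, and its formation commutes with $\omega$. Local separability says that the map from $\one$ to the cokernel of $R(m_A)$ vanishes. The functor $\omega$ preserves and reflects this condition.
\end{proof}

\section{Examples}\label{sec:examples}

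We first apply the results to representation categories. We then show that, even in characteristic zero, neither smoothness condition in Thm.\,\ref{thm:main} can be dropped.

\subsection{Group schemes}

\begin{example}
Let $\cC$ be the symmetric tensor category of finite-dimensional representations of an affine group scheme $G$. It may have no non-zero projective objects, as for the additive group. Apply Cor.\,\ref{cor:base-change} to the forgetful functor. By Cor.\,\ref{cor:braided}, the fully dualizable presentable $\cC$-modules are exactly the categories $\Mod_A$, where $A$ is a finite-dimensional separable $\Bbbk$-algebra with an action of $G$. This agrees with the description of fully dualizable sheaves of categories on stacks in \cite[Sec.\,1]{St}. If $\operatorname{char}\Bbbk\neq2$, the same argument applies to supergroup schemes and separable superalgebras. This includes the modules over Sweedler's Hopf algebra studied in \cite[Sec.\,8.4]{GL}.
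\end{example}

\begin{example}
For bimodules, smoothness on one side does not give finiteness on both. Let $\cC$ be the category of representations of $\mathbb G_m$. Let $\cM=\hC$, with the regular left action and with the right action through the forgetful functor to vector spaces. The right adjoint of $\rho_\cM$ is $V\mapsto V^{\mathbb G_m}\otimes\mathcal O(\mathbb G_m)$, so $\cM$ is right smooth. As a right module, $\cM$ is a direct sum of infinitely many non-zero modules. Hence it is not of the form ${}_B\Mod$ with $B\in\cC$.
\end{example}

\subsection{A one-sided example in characteristic zero}
The example in \cite[Ex.\,6.11]{GL} uses the Drinfeld double of a finite group whose order vanishes in $\Bbbk$. We run the same construction with a group of order zero in a semisimple category of characteristic zero.

Let $\operatorname{char}\Bbbk=0$ and let $q$ be a prime power. For $t\in\Bbbk$, Knop \cite{Kn} constructs a rigid symmetric monoidal category generated by self-dual objects $[x]$, one for each finite-dimensional $\mathbb F_q$-vector space $x$. We have $[x]\otimes[y]=[x\oplus y]$, and $\Hom([x],[y])$ has a basis given by the subspaces of $x\oplus y$. The composite of $c\subseteq x\oplus y$ and $d\subseteq y\oplus z$ is $t^n$ times the image of the map $c\times_yd\to x\oplus z$, where $n$ is the dimension of its kernel. By \cite[Thm.\,3.1]{Kn}, this is a semisimple tensor category whenever $t\notin\{1,q,q^2,\dots\}$. Let $\cE$ be the category obtained for $t=0$.

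\begin{lemma}\label{lem:hopf}
There is a commutative and cocommutative Hopf algebra $H$ in $\cE$ such that taking invariants is exact on $H^*$-modules, but not on $H$-modules.
\end{lemma}
\begin{proof}
Taking graphs makes $x\mapsto[x]$ a symmetric monoidal functor. So the abelian group $\mathbb F_q$ gives a commutative and cocommutative Hopf algebra $H=[\mathbb F_q]$, with structure maps $m,u,\Delta,\varepsilon$. Let $\Lambda\colon\one\to H$ be the morphism given by the subspace $\mathbb F_q$, and let $\nu\colon H\to\one$ be given by the zero subspace. Composing relations gives
\[
m(H\otimes\Lambda)=\Lambda\varepsilon,\qquad\varepsilon\Lambda=t=0,\qquad(H\otimes\nu)\Delta=u\nu,\qquad\nu u=1.
\]
By the last two equations, $\nu$ is a normalized integral of $H^*$. It acts on $H^*$-modules as a natural projection onto the invariants, so taking $H^*$-invariants is exact.

Suppose that taking $H$-invariants is exact. As $\cE$ is semisimple, $\varepsilon\colon H\to\one$ then has an $H$-linear section $s$. This gives
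\[
\Lambda=\Lambda\varepsilon s=m(s\otimes\Lambda)=m(\Lambda\otimes s)=s\varepsilon\Lambda=0,
\]
which is impossible because $\Lambda$ is a basis element.
\end{proof}

Let $K=H\otimes H^*$. This Hopf algebra is commutative and cocommutative, and the coevaluation $\mathcal R\colon\one\to H\otimes H^*\subseteq K\otimes K$ is an R-matrix for it. The category $\cC$ of $K$-modules in $\cE$ is thus a braided tensor category, and free modules provide enough projective objects. The forgetful functor makes $\cM=\widehat\cE$ a $\cC$-module.

\begin{proposition}\label{prop:example}
The $\cC$-module $\cM$ is right smooth but not left smooth. Hence $\cM\simeq\Mod_A$ for an algebra $A$ in $\cC$ such that $A^\psi\otimes A$ is exact and $A\otimes A^\psi$ is not.
\end{proposition}
\begin{proof}
The functor $\iHom(\one,-)\colon\cM\to\hC$ is coinduction, given on underlying objects by tensoring with $K^*$. It is exact, faithful and cocontinuous. By Beck's theorem, $\cM\simeq\Mod_A$ for the algebra $A=\iHom(\one,\one)$ in $\cC$. In particular, $\cM$ has both duals.

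Restricting the action to the trivial modules $\cE\subseteq\cC$ shows that a module endofunctor of $\cM$ has the form $(-)\otimes W$ with $W\in\widehat\cE$. Every object of $\cC$ is a quotient of a free module, so the module structure of the functor is determined by its component at $K$. It amounts to a $K$-coaction on $W$. Thus $\Fun_\cC(\cM,\cM)$ is the category of $K^*$-modules in $\widehat\cE$. Since the module structure of $\rho_\cM(X)$ is the braiding, $\rho_\cM$ becomes restriction along the homomorphism $\phi_{\mathcal R}\colon K^*\to K$ obtained by pairing with the second leg of $\mathcal R$. Likewise, $\lambda_\cM$ becomes restriction along $\phi_{\mathcal R_{21}^{-1}}$. These are the computations of \cite[Lem.\,8.1, Props.\,8.4 and 8.5, Cor.\,8.6]{GL}. They use only the Hopf algebra axioms and the symmetry, so they are valid in $\cE$.

Write $K^*=H^*\otimes H$, and let $S$ be the antipode of $H^*$. Then
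\[
\phi_{\mathcal R}=\big(H^*\otimes H\xrightarrow{\,\varepsilon\otimes\id\,}H\subseteq K\big),\qquad
\phi_{\mathcal R_{21}^{-1}}=\big(H^*\otimes H\xrightarrow{\,S\otimes\varepsilon\,}H^*\subseteq K\big).
\]
So the right adjoint of $\rho_\cM$ takes $H^*$-invariants and then coinduces from $H$ to $K$. Up to the automorphism $S$, the right adjoint of $\lambda_\cM$ takes $H$-invariants and then coinduces from $H^*$ to $K$. Both coinduction functors are exact and faithful, as they tensor the underlying object with a non-zero object of $\cE$. By Lem.\,\ref{lem:hopf}, the first right adjoint is exact and the second is not. The claims now follow from Lem.\,\ref{lem:duals}(ii), Thm.\,\ref{thm:one-sided} and Cor.\,\ref{cor:braided}.
\end{proof}

Over $\cC^\rev$, the same module category is left smooth but not right smooth.

\end{document}
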